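\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\id}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Cost}{\mathrm{Cost}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
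\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\title{A short proof of the large deviation principle for the interchange process on the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the large deviation bounds of Kotowski and Vir\'ag for particle trajectories in the interchange process. The upper bound comes from one exponential martingale with an explicit corrector. The lower bound comes from ranking independent particles whose positions are blurred by noise. It holds for every permuton process, with no Euler equations or regularity assumptions, so we obtain a full large deviation principle with the Dirichlet energy as rate function.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the probability of rare events in the \emph{interchange process} on the interval. Each site of $\{1,\ldots,N\}$ holds one labelled particle, and the occupants of any two neighboring sites trade places at rate $\frac12 N^\alpha$. We take $\alpha\in(1,2)$, so that in bounded time a typical particle travels a distance of order $N^{\alpha/2}$, which is invisible on the scale of the interval. How unlikely is it that the particles nevertheless perform a prescribed macroscopic motion?

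Such a motion is described by the law of the rescaled trajectory of a uniformly chosen particle. Every site is always occupied exactly once, so in the limit one sees a random path in $[0,1]$ which is uniformly distributed at each time. Continuous processes with this property are the \emph{permuton processes} of Rahman, Vir\'ag and Vizer (\cite{RVV}). In fluid dynamics they are Brenier's \emph{generalized incompressible flows} (\cite{Brenier}).

Kotowski and Vir\'ag (\cite{KV}) discovered that the probability of staying close to a permuton process $\pi$ behaves like
\[
\exp\left\{-N^{3-\alpha} I(\pi)\right\},
\]
where $I(\pi)$ is the mean Dirichlet energy of a path with law $\pi$. They proved the upper bound in general. Their lower bound covers generalized solutions to Euler equations satisfying regularity conditions on the pressure and on the distribution of velocities (\cite[Assumption 3.1]{KV}). This was enough for their applications to relaxed sorting networks, and they predicted that the restriction could be dropped. Here we prove both bounds by elementary arguments, which also remove the restriction.

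\paragraph{Main results.}

Fix $T>0$ and $\alpha\in(1,2)$, and put $\gamma=3-\alpha$. We write $\mu^N$ for the empirical measure of the $N$ rescaled trajectories up to time $T$. It is a random element of the space $\PP$ of permuton processes and their discrete counterparts. Full definitions are in Section \ref{sec:definitions}.

\begin{theoremalph}[Large deviation lower bound]\label{th:lower}
If $\pi$ is any permuton process and $\Oo\subseteq\PP$ is an open set containing $\pi$, then
\[
\liminf_{N\to\infty} N^{-\gamma}\log\Pp\left(\mu^N\in\Oo\right)\geq -I(\pi).
\]
\end{theoremalph}

\begin{theoremalph}[Large deviation upper bound]\label{th:upper}
If $\Cc\subseteq\PP$ is closed, then
\[
\limsup_{N\to\infty} N^{-\gamma}\log\Pp\left(\mu^N\in\Cc\right)
\leq -\inf\left\{I(\pi) : \pi\in\Cc \text{ is a permuton process}\right\}
\leq -\inf_{\pi\in\Cc}I(\pi).
\]
\end{theoremalph}

These statements contain the two main theorems of \cite{KV}. Together they say that $\mu^N$ satisfies the large deviation principle at speed $N^\gamma$, with rate function equal to $I$ on permuton processes and to $+\infty$ elsewhere.

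\paragraph{Relation to earlier work.}

The only earlier proof known to us is that of \cite{KV}. It belongs to the hydrodynamic approach of Kipnis, Olla and Varadhan (\cite{KOV}; see \cite{CRW} for stirring with finitely many species on the diffusive scale). For the lower bound, the Euler equations are rewritten in new variables and regularized, and a stationary biased particle system with evolving colors is built from them. A law of large numbers for this system is then derived from a superexponential one block estimate. The upper bound uses the one block estimate again, together with a multiscale proof of exponential tightness. None of these steps is needed below, and we use no result of \cite{KV}.

We do keep several of its ideas: tilting by a linear function of the positions, the observation that the resulting correlation term has effectively a favorable sign, the fact that union bounds over permutations are free, and the role of mean zero velocities.

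The other ingredients also have precedents. Ranking independent samples of a permuton process is how \cite[Theorem 1]{RVV} approximates it by permutations. Lemma \ref{lm:flow} is a quadratic version of the known cost for a Markov chain to follow a given measure and current (\cite{MN}, \cite{MPR}). Adding a corrector to an exponential martingale is the perturbed test function method (see \cite{FK}). Formula \eqref{eq:trace} is the trace identity on a simplex used in finite element analysis (see \cite{VV}), and polygonal approximation is the usual route to sample path large deviations (\cite[Chapter 5]{DZ}). We prove what we need of each. Our contribution is the explicit corrector of Lemma \ref{lm:corrector} and, above all, Proposition \ref{prop:ranking}, which shows that a noisy ranking has exactly the optimal cost.

\section{Preliminaries}

\subsection{Permuton processes and the interchange process}\label{sec:definitions}

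\paragraph{The path space.}

Let $\DD$ be the set of c\`adl\`ag functions $[0,T]\to[0,1]$ with the Skorokhod topology, and let $\MM(\DD)$ be the set of Borel probability measures on $\DD$ with the weak topology. Our theorems depend only on the topology, so we may use Skorokhod's original metric on $\DD$. It is separable and is bounded by the uniform distance $\norm{f-g}_\infty\leq1$. The associated Wasserstein distance $d$ metrizes $\MM(\DD)$ (\cite[Chapter 11]{Dudley}), and $d(\mu,\nu)$ is at most the mean uniform distance in any coupling of $\mu$ and $\nu$.

\paragraph{Permutation and permuton processes.}

For $\sigma$ in the symmetric group $\Ss_N$ we read $\sigma(i)$ as the position of particle $i$. A c\`adl\`ag path $(\eta_t)_{0\leq t\leq T}$ in $\Ss_N$ determines rescaled trajectories and their empirical measure,
\begin{equation}\label{eq:empirical}
X_i(t)=\frac{\eta_t(i)}{N},\qquad \mu^N=\frac1N\sum_{i=1}^N\delta_{X_i}.
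\end{equation}
A measure of this form is a \emph{permutation process} on $N$ elements. A \emph{permuton process} is a measure $\pi\in\MM(\DD)$ carried by continuous paths whose marginal at every time is uniform on $[0,1]$. The subspace $\PP\subseteq\MM(\DD)$ consists of the measures of these two kinds.

\paragraph{Energy.}

Set $\EE(f)=\frac12\int_0^T\dot f(t)^2\,dt$ if $f$ is absolutely continuous, and $\EE(f)=+\infty$ otherwise. Equivalently, $\EE(f)$ is the supremum over all partitions of $[0,T]$ of the energies of the piecewise linear interpolations of $f$. The \emph{energy} of $\mu\in\MM(\DD)$ is $I(\mu)=\int\EE\,d\mu$.

For $b<\infty$ the set
\[
\Kk_b=\{\mu\in\MM(\DD): I(\mu)\leq b\}
\]
is compact. Indeed, the sublevel sets of $\EE$ are equicontinuous and closed under uniform limits, hence compact in $\DD$. So $\Kk_b$ is tight by Markov's inequality, and it is closed because $\EE$, and with it $I$, is lower semicontinuous.

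\paragraph{Polygonal approximation.}

Given $n\geq1$, let $h=T/n$ and $t_k=kh$ for $k=0,\ldots,n$. We write $\Lambda_nf$ for the path which agrees with $f$ at these times and is linear in between, and $\Lambda_n\mu$ for the image of a measure $\mu$ under this map.

\paragraph{The interchange process.}

For $1\leq x\leq N-1$ let $\sigma^x$ be obtained from $\sigma$ by exchanging the particles at sites $x$ and $x+1$, and let $\nabla_xf(\sigma)=f(\sigma^x)-f(\sigma)$. The interchange process $\eta$ performs this exchange at the points of a Poisson process $P_x$ of rate $\frac12N^\alpha$, independently for different $x$. Its generator is
\[
\Ll=\frac12N^\alpha\sum_{x=1}^{N-1}\nabla_x .
\]
The symbols $\Pp$ and $\E$ refer to this process, and from now on so do $X_i$ and $\mu^N$ from \eqref{eq:empirical}. Relabelling the particles does not change $\mu^N$, so the initial distribution is irrelevant. We take it to be uniform on $\Ss_N$. Since $\gamma>1$, factors of size $e^{O(N\log N)}$, such as $N!$, are negligible at speed $N^\gamma$.

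We will use the standard exponential formula for Poisson processes (\cite[Chapter VI]{Bremaud}): if $H_x(t)$ are bounded predictable processes, then
\begin{equation}\label{eq:poisson}
\E\exp\left\{\sum_x\int_0^TH_x\,dP_x-\frac12N^\alpha\int_0^T\sum_x\left(e^{H_x}-1\right)dt\right\}=1 .
\end{equation}

\subsection{Proof outline and structure of the paper}

For the upper bound we give each particle a weight and tilt by the weighted sum of displacements. If $a_x$ is the weight at site $x$, the compensator in \eqref{eq:poisson} involves $\frac12\sum(a_x-a_{x+1})^2$, whereas independent walks would give $\sum a_x^2$. A small quadratic correction to the tilt trades the first expression for the second, in every configuration.

For the lower bound it suffices to move probability mass along the edges of the Cayley graph of $\Ss_N$ at the right cost. We sample $N$ paths from $\pi$, blur their positions, and use the law of the resulting ranking. Consecutive blurred particles are about $1/N$ apart, so if their velocities are $v$ and $v'$, the current per unit mass across the corresponding edge is about $N(v-v')$. The cost per unit time is then about $\frac14N^{2-\alpha}\sum(v-v')^2$. Given the positions, $v$ and $v'$ are independent, and incompressibility makes them centered. The cross terms vanish on average and the total is $N^\gamma I(\pi)$.

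\paragraph{Structure of the paper.}

Section \ref{sec:martingale} contains the martingale estimate and its two consequences for polygonal approximations. In Section \ref{sec:flows} we define flows and compute the cost of the noisy ranking. Theorems \ref{th:lower} and \ref{th:upper} are deduced in Sections \ref{sec:lower} and \ref{sec:upper}.

\section{An exponential martingale estimate}\label{sec:martingale}

Fix $K\geq1$. A \emph{control} is a family $s=(s_1,\ldots,s_N)$ of adapted left-continuous step processes on $(0,T]$ with values in $[-K,K]$, each with at most $K$ jumps. Put
\[
W(s)=\frac1N\sum_{i=1}^N\left(\int_0^Ts_i\,dX_i-\frac12\int_0^Ts_i^2\,dt\right).
\]

\begin{proposition}\label{prop:martingale}
For every $K$ we have, with the supremum taken over all controls,
\[
\limsup_{N\to\infty}\,\sup_s\,N^{-\gamma}\log\E\,e^{N^\gamma W(s)}\leq0 .
\]
\end{proposition}

We first introduce the corrector. Fix $r\in(0,1)$, and let the implicit constants in this section depend on $K$, $r$ and $T$. For $a\in[-K,K]^N$ define
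\[
G(a)=\frac1{2(1-r)}\sum_{1\leq y<z\leq N}r^{z-y}a_ya_z .
\]
Then $G=O(N)$, and changing one coordinate of $a$ changes $G$ by $O(1)$. Let $\nabla_xG(a)$ be the increment of $G$ when $a_x$ and $a_{x+1}$ are exchanged.

\begin{lemma}\label{lm:corrector}
Uniformly in $a\in[-K,K]^N$,
\[
\sum_{x=1}^{N-1}\left[\frac12(a_x-a_{x+1})^2-\nabla_xG(a)\right]\leq\left(1+\frac{1-r}{2r}\right)\sum_{x=1}^Na_x^2+O(1).
\]
\end{lemma}

\begin{proof}
Consider the entries at sites $1<y<z<N$, at distance $k=z-y$. Two of the exchanges increase their distance by one. If $k\geq2$, two others decrease it by one. The rest preserve it. Hence the increments of the weight $r^k$ add up to
\[
2(r^{k+1}-r^k)+2(r^{k-1}-r^k)\id_{\{k\geq2\}}=\frac{2(1-r)^2}{r}\,r^k-2(1-r)\id_{\{k=1\}} .
\]
If $y=1$ or $z=N$, this holds with an error $O(r^k)$, and there are at most two such pairs for each $k$. Therefore
\[
\sum_x\nabla_xG(a)=\frac{1-r}{r}\sum_{y<z}r^{z-y}a_ya_z-\sum_xa_xa_{x+1}+O(1).
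\]
The matrix $(r^{|y-z|})$ is positive semidefinite, being the covariance matrix of a stationary autoregressive sequence. Thus $\sum_{y<z}r^{z-y}a_ya_z\geq-\frac12\sum_xa_x^2$. It remains to note that $\frac12\sum_x(a_x-a_{x+1})^2\leq\sum_xa_x^2-\sum_xa_xa_{x+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:martingale}]
Let $\varepsilon=N^{1-\alpha}$, so that $\varepsilon N=\varepsilon^2N^\alpha=N^{\gamma-1}$. Put $a_x(t)=s_i(t)$, where $i$ is the particle at site $x$ just before time $t$. We apply \eqref{eq:poisson} with
\[
H_x=\varepsilon(a_x-a_{x+1})-\varepsilon^2\nabla_xG(a).
\]

An exchange at $x$ moves the particle with weight $a_x$ one step to the right and the particle with weight $a_{x+1}$ one step to the left. So the first term of $H_x$ contributes $\varepsilon N\sum_i\int s_i\,dX_i$ to the sum over jumps. For the second term, observe that $a(t)$ evolves by exchanges and by at most $KN$ changes of a single coordinate. (If both happen at one instant, the exchange comes first, as $s$ is left-continuous.) The total increment of $G(a(t))$ is $O(N)$, and so is the part due to coordinate changes. Hence the part due to exchanges is $O(N)$, and
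\begin{equation}\label{eq:jumps}
\sum_x\int_0^TH_x\,dP_x=N^{\gamma-1}\sum_i\int_0^Ts_i\,dX_i+O(N).
\end{equation}

For the compensator, Taylor expansion gives
\[
\sum_x\left(e^{H_x}-1\right)=\varepsilon(a_1-a_N)+\varepsilon^2\sum_x\left[\frac12(a_x-a_{x+1})^2-\nabla_xG(a)\right]+O(N\varepsilon^3).
\]
By Lemma \ref{lm:corrector} and the relation $\sum_xa_x^2=\sum_is_i^2\leq K^2N$,
\begin{equation}\label{eq:compensator}
\frac12N^\alpha\sum_x\left(e^{H_x}-1\right)\leq\frac12N^{\gamma-1}\sum_is_i^2+\frac{1-r}{4r}K^2N^\gamma+O(N+\varepsilon N^\gamma).
\end{equation}
The error bounds are deterministic and $o(N^\gamma)$. Inserting \eqref{eq:jumps} and \eqref{eq:compensator} into \eqref{eq:poisson} shows that the upper limit in the proposition is at most $\frac{1-r}{4r}K^2T$. Now let $r\to1$.
\end{proof}

\begin{corollary}\label{cor:polygon}
For all $n\geq1$ and $b,\theta>0$,
\begin{align}
\limsup_{N\to\infty}N^{-\gamma}\log\Pp\left(I(\Lambda_n\mu^N)\geq b\right)&\leq-b,\label{eq:energy-bound}\\
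\limsup_{N\to\infty}N^{-\gamma}\log\Pp\left(d(\mu^N,\Lambda_n\mu^N)\geq\theta\right)&\leq-\frac{n\theta^2}{8T}.\label{eq:approx-bound}
\end{align}
\end{corollary}

\begin{proof}
Take $K=\max\{n+1,1/h\}$. If $\Ff_N$ is a fixed family of $e^{O(N\log N)}$ controls, then Proposition \ref{prop:martingale}, Markov's inequality and a union bound give, for every $c>0$,
\begin{equation}\label{eq:union}
\limsup_{N\to\infty}N^{-\gamma}\log\Pp\left(\max_{s\in\Ff_N}W(s)\geq c\right)\leq-c.
\end{equation}
Let $L=\frac1N\Z\cap(-1,1)$ be the set of possible displacements of a particle.

For \eqref{eq:energy-bound}, let $\Ff_N$ consist of the deterministic controls with values in $h^{-1}L$ which are constant on each interval $(t_k,t_{k+1}]$. There are at most $(2N)^{nN}$ of them. In every outcome one of them lists the slopes of the paths $\Lambda_nX_i$, and for that one $W(s)=I(\Lambda_n\mu^N)$.

For \eqref{eq:approx-bound}, we index $\Ff_N$ by the lists $(k_i,\ell_i)_{i=1}^N$ with $0\leq k_i<n$ and $\ell_i\in L$. There are at most $(2nN)^N$ of them. Given a list, let $\tau_i$ be the first $t\in[t_{k_i},t_{k_i+1}]$ with $X_i(t)-X_i(t_{k_i})=\ell_i$, or $\tau_i=t_{k_i+1}$ if there is none. This is a stopping time, so
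\[
s_i=\frac{\ell_i}{h}\,\id_{(t_{k_i},\tau_i]}
\]
defines a control. In a given outcome, choose for each $i$ a displacement $X_i(t)-X_i(t_k)$, with $0\leq k<n$ and $t\in[t_k,t_{k+1}]$, of largest absolute value. Consider the list which records its index $k_i$ and its value $\ell_i$. Then $\norm{X_i-\Lambda_nX_i}_\infty\leq2|\ell_i|$, and the corresponding control satisfies
\[
W(s)\geq\frac1N\sum_i\frac{\ell_i^2}{2h}\geq\frac1{2h}\left(\frac1N\sum_i|\ell_i|\right)^2\geq\frac{d(\mu^N,\Lambda_n\mu^N)^2}{8h}.
\]
In both cases \eqref{eq:union} gives the claim.
\end{proof}

\section{Flows on the symmetric group}\label{sec:flows}

\paragraph{Flows and their cost.}

A \emph{flow} $(m,J)$ consists of strictly positive probability distributions $m_t$ on $\Ss_N$, absolutely continuous in $t\in[0,T]$, and real numbers $J_t(\sigma,x)$, measurable in $t$, such that for almost every $t$
\begin{equation}\label{eq:continuity}
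J_t(\sigma^x,x)=-J_t(\sigma,x),\qquad \dot m_t(\sigma)=-\sum_{x=1}^{N-1}J_t(\sigma,x).
\end{equation}
Thus $J_t(\sigma,x)$ is the net current from $\sigma$ to $\sigma^x$. We define
\begin{equation}\label{eq:cost}
\Cost(m,J)=\frac14\int_0^T\sum_{\sigma,x}\left[N^{-\alpha}\,\frac{J_t(\sigma,x)^2}{m_t(\sigma)}+N^\alpha\left(\nabla_x\sqrt{m_t}(\sigma)\right)^2\right]dt ,
\end{equation}
and write $m_t(V)=\sum_\sigma m_t(\sigma)V(\sigma)$. Every flow gives a lower bound for the interchange process.

\begin{lemma}\label{lm:flow}
For any flow $(m,J)$ and any functions $V_0,\ldots,V_n:\Ss_N\to\R$,
\[
\log\E\exp\left\{-\sum_{k=0}^nV_k(\eta_{t_k})\right\}\geq-\sum_{k=0}^nm_{t_k}(V_k)-\Cost(m,J)-\log N!\,.
\]
\end{lemma}

\begin{proof}
Let
\[
f_t(\sigma)=\E\bigg[\exp\Big\{-\sum_{k:\,t_k\geq t}V_k(\eta_{t_k})\Big\}\,\bigg|\,\eta_t=\sigma\bigg],\qquad
\psi_t=\log\frac{f_t}{\sqrt{m_t}},\qquad \Psi(t)=m_t(\psi_t).
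\]
Between consecutive times $t_k$ we have $\dot f=-\Ll f$, and $\Psi$ is absolutely continuous. Since $\sum_\sigma\dot m=0$,
\[
\dot\Psi=\sum_\sigma\dot m\,\psi-\sum_\sigma m\,\frac{\Ll f}{f}.
\]
Put $\bar m=\sqrt{m(\sigma)m(\sigma^x)}$. Using \eqref{eq:continuity} and averaging the terms indexed by $(\sigma,x)$ and $(\sigma^x,x)$, we find
\begin{align*}
\sum_\sigma\dot m\,\psi&=\frac12\sum_{\sigma,x}J\,\nabla_x\psi,\\
\sum_\sigma m\,\frac{\Ll f}{f}&=\frac{N^\alpha}2\sum_{\sigma,x}\left(\bar m\,e^{\nabla_x\psi}-m\right)
=\frac{N^\alpha}2\sum_{\sigma,x}\left[\bar m\left(\cosh\nabla_x\psi-1\right)-\frac12\left(\nabla_x\sqrt m\right)^2\right].
\end{align*}
For real $z$ we have $\cosh z-1\geq z^2/2$ and $\frac12Jz-\frac14N^\alpha\bar mz^2\leq J^2/(4N^\alpha\bar m)$. Therefore
\[
\dot\Psi\leq\frac14\sum_{\sigma,x}\left[N^{-\alpha}\frac{J^2}{\bar m}+N^\alpha\left(\nabla_x\sqrt m\right)^2\right].
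\]
We may replace $\bar m$ by $m(\sigma)$ here, because $2/\bar m\leq1/m(\sigma)+1/m(\sigma^x)$ and $J^2$ takes the same value at $(\sigma,x)$ and $(\sigma^x,x)$.

At the times $t_k$ we have $f_{t_k}=e^{-V_k}f_{t_k+}$, with the convention $f_{T+}=1$. So $\Psi(t_k+)-\Psi(t_k)=m_{t_k}(V_k)$, and altogether
\[
0\leq-\frac12\sum_\sigma m_T\log m_T=\Psi(T+)\leq\Psi(0)+\sum_{k=0}^nm_{t_k}(V_k)+\Cost(m,J).
\]
Finally, Jensen's inequality gives $\Psi(0)\leq\log\sum_\sigma\sqrt{m_0}\,f_0\leq\log\sum_\sigma f_0$. Since $\eta_0$ is uniform, $\sum_\sigma f_0$ is $N!$ times the expectation in the statement.
\end{proof}

\paragraph{Flows which follow a permuton process.}

Fix a permuton process $\pi$ with $I(\pi)<\infty$. Let $\xi_1,\xi_2,\ldots$ be independent paths with law $\pi$, and let $\Ex$ denote expectation over them. The rest of this section proves the following.

\begin{proposition}\label{prop:ranking}
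For every $\delta>0$ there are flows $(m,J)$ on $\Ss_N$, depending measurably on $\xi_1,\ldots,\xi_N$, such that as $N\to\infty$
\begin{align}
\Ex\sum_\sigma m_t(\sigma)\,\frac1N\sum_{i=1}^N\left|\frac{\sigma(i)}N-\xi_i(t)\right|&\leq\delta+o(1)\quad\text{for every }t\in[0,T],\label{eq:close}\\
\Ex\,\Cost(m,J)&\leq N^\gamma\left(I(\pi)+o(1)\right).\label{eq:cheap}
\end{align}
\end{proposition}

We begin with a weak form of the mean zero property of velocities (compare \cite[Lemma 3.2]{KV}), which requires no regularity. Let $e(t)=\Ex\,\dot\xi_1(t)^2$. By Fubini's theorem this is defined and finite for almost every $t$, and $\int_0^Te(t)\,dt=2I(\pi)$.

\begin{lemma}\label{lm:mean-zero}
For almost every $t$ we have $\Ex\big[\dot\xi_1(t)g(\xi_1(t))\big]=0$ for all continuous $g:[0,1]\to\R$.
\end{lemma}

\begin{proof}
The law of $\xi_1(t)$ does not depend on $t$. So for every integer $j\geq0$ and every $t$,
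\[
\int_0^t\Ex\left[\dot\xi_1(u)\xi_1(u)^j\right]du=\frac1{j+1}\Ex\left[\xi_1(t)^{j+1}-\xi_1(0)^{j+1}\right]=0 .
\]
Outside one null set of times, $e(t)$ is finite and the claim holds for all polynomials. It extends to continuous $g$ by uniform approximation.
\end{proof}

\paragraph{The noise.}

We blur positions by a Gaussian reflected at the ends of $[0,1]$. Let $\phi$ be the centered normal density with variance $\delta^2$, and let $\varphi(z)=\sum_{j\in\Z}\phi(z+2j)$. For $u,y\in[0,1]$ set
\[
p(u,y)=\varphi(y-u)+\varphi(y+u),\qquad q(u,y)=\varphi(y-u)-\varphi(y+u).
\]
The function $\varphi$ is smooth, positive, even and $2$-periodic. Hence $p$ is smooth, positive and symmetric, and
\begin{equation}\label{eq:pq}
\partial_up=-\partial_yq,\qquad|q|\leq p,\qquad q(u,0)=q(u,1)=0.
\end{equation}
If $\omega$ has density $\phi$, then $p(u,\cdot)$ is the density of $\mathrm{dist}(u+\omega,2\Z)$, which is within $|\omega|$ of $u$. Thus
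\begin{equation}\label{eq:p}
\int_0^1p(u,y)\,dy=1,\qquad\int_0^1|y-u|\,p(u,y)\,dy\leq\delta,
\end{equation}
and by symmetry the same holds for integrals over $u$. Below, $C$ denotes constants which depend only on $\delta$.

\paragraph{Construction of the flow.}

Let $\Delta=\{0\leq y_1\leq\ldots\leq y_N\leq1\}$. For $1\leq x\leq N-1$ let $\Delta_x$ be the face $\{y_x=y_{x+1}\}$ of this simplex, with the measure $\prod_{z\neq x+1}dy_z$. Suppose $w$ is a smooth vector field on $\Delta$ such that $w_1=0$ when $y_1=0$ and $w_N=0$ when $y_N=1$. Then the divergence theorem reads
\begin{equation}\label{eq:divergence}
\int_\Delta\mathrm{div}\,w=\sum_{x=1}^{N-1}\int_{\Delta_x}(w_x-w_{x+1}).
\end{equation}

For a time $t$, a list of paths $\zeta=(\zeta_1,\ldots,\zeta_N)$ and $y\in\Delta$, put
\[
R(\zeta,y)=\prod_{x=1}^Np(\zeta_x(t),y_x),\qquad v_x(\zeta,y)=\dot\zeta_x(t)\,\frac{q(\zeta_x(t),y_x)}{p(\zeta_x(t),y_x)} .
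\]
We think of $v_x$ as the velocity of the blurred particle at $y_x$. For $\sigma\in\Ss_N$ let $\xi^\sigma=(\xi_{\sigma^{-1}(1)},\ldots,\xi_{\sigma^{-1}(N)})$ be the sampled paths listed by site. Define
\[
m_t(\sigma)=\int_\Delta R,\qquad J_t(\sigma,x)=\int_{\Delta_x}(v_x-v_{x+1})R,\qquad\text{both evaluated at }\zeta=\xi^\sigma .
\]
In words, take independent points with densities $p(\xi_i(t),\cdot)$. Then $m_t(\sigma)$ is the probability that for each $i$ the $i$-th point has rank $\sigma(i)$. So $m_t$ is a strictly positive probability distribution. It is a smooth function of $(\xi_i(t))_{i\leq N}$, hence absolutely continuous in $t$.

Passing from $\sigma$ to $\sigma^x$ exchanges $\zeta_x$ and $\zeta_{x+1}$. On $\Delta_x$ this preserves $R$ and exchanges $v_x$ with $v_{x+1}$, which gives the first identity in \eqref{eq:continuity}. By \eqref{eq:pq} we have $\partial_tR=-\mathrm{div}(Rv)$, and \eqref{eq:divergence} applies to $w=Rv$. This gives the second identity. Thus $(m,J)$ is a flow.

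\begin{proof}[Proof of Proposition \ref{prop:ranking}]
Fix $t$. Each list $\xi^\sigma$ has law $\pi^{\otimes N}$, so for any $F=F(\zeta,y)\geq0$
\begin{equation}\label{eq:average}
\Ex\sum_\sigma\int_\Delta(FR)(\xi^\sigma,y)\,dy=N!\int_\Delta\int FR\;d\pi^{\otimes N}(\zeta)\,dy=:\av F .
\end{equation}
The simplex has volume $1/N!$. Since $\pi$ has uniform marginals, \eqref{eq:p} gives
\begin{equation}\label{eq:uniform}
\Ex\,p(\xi_1(t),y)=1\quad\text{for all }y\in[0,1].
\end{equation}
It follows that $\av\cdot$ is the expectation in the following experiment. \emph{The vector $y$ is formed by the order statistics of $N$ independent uniform points. Given $y$, the paths $\zeta_x$ are independent, and $\zeta_x$ has density $p(\zeta_x(t),y_x)$ with respect to $\pi$.} Recall that $y_x$ has mean $x/(N+1)$ and variance at most $1/N$, and that $\av{(y_{x+1}-y_x)^2}=\frac{2}{(N+1)(N+2)}$.

\medskip\noindent\emph{Step 1: the distance to the sampled paths.}
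Given $y$, the point $\zeta_x(t)$ has density $p(\cdot,y_x)$ on $[0,1]$. By \eqref{eq:average} and \eqref{eq:p}, the left-hand side of \eqref{eq:close} equals
\[
\frac1N\sum_x\av{\left|\frac xN-\zeta_x(t)\right|}\leq\frac1N\sum_x\av{\left|\frac xN-y_x\right|}+\delta=\delta+O(N^{-1/2}).
\]

\medskip\noindent\emph{Step 2: the second term of the cost.}
Since $\log p$ is Lipschitz on $[0,1]^2$, exchanging $\zeta_x$ and $\zeta_{x+1}$ changes $\log R$ by at most $C(y_{x+1}-y_x)$. Hence it changes $\sqrt R$ by at most $C(y_{x+1}-y_x)\sqrt R$. Now $\sqrt{m_t(\sigma)}$ is the norm of $\sqrt{R(\xi^\sigma,\cdot)}$ in $L^2(\Delta)$, so by the triangle inequality
\[
\left(\nabla_x\sqrt{m_t}(\sigma)\right)^2\leq C\int_\Delta(y_{x+1}-y_x)^2R(\xi^\sigma,y)\,dy .
\]
By \eqref{eq:average},
\begin{equation}\label{eq:fisher}
\Ex\sum_{\sigma,x}\left(\nabla_x\sqrt{m_t}(\sigma)\right)^2\leq C\sum_x\av{(y_{x+1}-y_x)^2}\leq\frac CN .
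\end{equation}

\medskip\noindent\emph{Step 3: the first term of the cost.}
Let $t$ be a time at which $e(t)<\infty$ and Lemma \ref{lm:mean-zero} holds. Fix $x$ and put $c_z=y_z-\id_{\{z>x\}}\in[-1,1]$. For smooth $F$, the field $w_z=c_zF$ satisfies the boundary conditions for \eqref{eq:divergence}. On $\Delta_z$ the difference $w_z-w_{z+1}$ equals $F$ if $z=x$ and vanishes otherwise. Therefore
\begin{equation}\label{eq:trace}
\int_{\Delta_x}F=\int_\Delta\Big(NF+\sum_{z=1}^Nc_z\,\partial_{y_z}F\Big).
\end{equation}
Take $F=(v_x-v_{x+1})R$ and write $g_z=(\partial_y\log p)(\zeta_z(t),y_z)$, so that $\partial_{y_z}R=g_zR$ and $|g_z|\leq C$. We obtain $J_t(\sigma,x)=\int_\Delta(Z_xR)(\xi^\sigma,y)\,dy$, where
\[
Z_x=(v_x-v_{x+1})(N+S)+U,\qquad S=\sum_{z\neq x,x+1}c_zg_z,
\]
and $U$ collects the terms with $z=x$ and $z=x+1$. The function $q/p$ is smooth on $[0,1]^2$, so $|U|\leq C(|\dot\zeta_x(t)|+|\dot\zeta_{x+1}(t)|)$. By the Cauchy--Schwarz inequality and \eqref{eq:average},
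\begin{equation}\label{eq:cs}
\Ex\sum_\sigma\frac{J_t(\sigma,x)^2}{m_t(\sigma)}\leq\av{Z_x^2}.
\end{equation}

Given $y$, the pairs $(v_z,g_z)$ are independent for different $z$. They are also centered. Indeed, Lemma \ref{lm:mean-zero} and the derivative of \eqref{eq:uniform} give
\[
\av{v_z\mid y}=\Ex\left[\dot\xi_1(t)\,q(\xi_1(t),y_z)\right]=0,\qquad
\av{g_z\mid y}=\Ex\left[\partial_yp(\xi_1(t),y_z)\right]=0 .
\]
Thus $v_x-v_{x+1}$ and $N+S$ are conditionally independent, and, using $|q|\leq p$,
\[
\av{(v_x-v_{x+1})^2\mid y}\leq\av{\dot\zeta_x(t)^2+\dot\zeta_{x+1}(t)^2\mid y},\qquad
\av{(N+S)^2\mid y}\leq N^2+CN .
\]
We multiply these bounds, average over $y$, and add $U$ by the triangle inequality in $L^2$. The result is
\[
\av{Z_x^2}\leq(N+C)^2\av{\dot\zeta_x(t)^2+\dot\zeta_{x+1}(t)^2}.
\]
The sum $\sum_z\dot\zeta_z(t)^2$ does not depend on the order of the paths, so by \eqref{eq:average} its mean is $Ne(t)$. Summing \eqref{eq:cs} over $x$ yields
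\begin{equation}\label{eq:kinetic}
\Ex\sum_{\sigma,x}\frac{J_t(\sigma,x)^2}{m_t(\sigma)}\leq2N(N+C)^2e(t).
\end{equation}

\medskip
Inserting \eqref{eq:fisher} and \eqref{eq:kinetic} into \eqref{eq:cost}, we conclude that
\[
\Ex\,\Cost(m,J)\leq N^{1-\alpha}(N+C)^2I(\pi)+CTN^{\alpha-1}.
\]
Since $\alpha-1<1<\gamma$, this proves \eqref{eq:cheap}.
\end{proof}

\section{Large deviation lower bound}\label{sec:lower}

We now apply Lemma \ref{lm:flow} to the flow just constructed, with functions $V_k$ which penalize the distance from the sampled paths.

\begin{proof}[Proof of Theorem \ref{th:lower}]
We may assume $I(\pi)<\infty$. Choose $\theta>0$ such that $\Oo$ contains the ball in $\PP$ of radius $3\theta$ around $\pi$. Since $\pi$ is carried by continuous paths, $\Lambda_n\pi\to\pi$. So we can fix $n$ and $\lambda$ with
\begin{equation}\label{eq:parameters}
d(\Lambda_n\pi,\pi)<\theta,\qquad\frac{n\theta^2}{8T}>I(\pi),\qquad\lambda\theta>I(\pi).
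\end{equation}
Let $D_N=d(\Lambda_n\mu^N,\Lambda_n\pi)$.

Fix $\delta>0$ and a realization of $\xi_1,\ldots,\xi_N$. Let $\pi^N$ be the empirical measure of these paths, and let $(m,J)$ be the flow from Proposition \ref{prop:ranking}. Put
\[
V_k(\sigma)=\lambda N^\gamma\cdot\frac1N\sum_{i=1}^N\left|\frac{\sigma(i)}N-\xi_i(t_k)\right|.
\]
We have $\norm{\Lambda_nX_i-\Lambda_n\xi_i}_\infty\leq\sum_k|X_i(t_k)-\xi_i(t_k)|$. Coupling $X_i$ with $\xi_i$ therefore gives
\[
\lambda N^\gamma D_N\leq\sum_{k=0}^nV_k(\eta_{t_k})+\lambda N^\gamma d(\Lambda_n\pi^N,\Lambda_n\pi),
\]
and by Lemma \ref{lm:flow}
\[
\log\E\,e^{-\lambda N^\gamma D_N}\geq-\sum_{k=0}^nm_{t_k}(V_k)-\Cost(m,J)-\log N!-\lambda N^\gamma d(\Lambda_n\pi^N,\Lambda_n\pi).
\]
The left-hand side does not involve the paths $\xi_i$, so we may average the right-hand side over them. Empirical measures of i.i.d.\ samples in a separable metric space converge almost surely to the underlying law (\cite[Theorem 11.4.1]{Dudley}). As $d\leq1$, this gives $\Ex\,d(\Lambda_n\pi^N,\Lambda_n\pi)\to0$. By Proposition \ref{prop:ranking},
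\[
\liminf_{N\to\infty}N^{-\gamma}\log\E\,e^{-\lambda N^\gamma D_N}\geq-\lambda(n+1)\delta-I(\pi).
\]
Since $\delta$ was arbitrary, the lower limit is at least $-I(\pi)$.

If $D_N<\theta$ and $d(\mu^N,\Lambda_n\mu^N)<\theta$, then $\mu^N\in\Oo$. Hence
\[
\E\,e^{-\lambda N^\gamma D_N}\leq\Pp\left(\mu^N\in\Oo\right)+e^{-\lambda\theta N^\gamma}+\Pp\left(d(\mu^N,\Lambda_n\mu^N)\geq\theta\right).
\]
By \eqref{eq:parameters} and \eqref{eq:approx-bound}, the last two terms decay at speed $N^\gamma$ with rates strictly larger than $I(\pi)$. The theorem follows.
\end{proof}

\section{Large deviation upper bound}\label{sec:upper}

Here we need only Corollary \ref{cor:polygon} and the compactness of the sets $\Kk_b$.

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $b>0$ be such that every permuton process in $\Cc$ has energy greater than $b$. It suffices to bound the upper limit by $-b$ for every such $b$.

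We claim that for some $\theta>0$ and all large $N$, every permutation process on $N$ elements which belongs to $\Cc$ is at distance at least $\theta$ from $\Kk_b$. Otherwise there are permutation processes $\nu_j\in\Cc$ on $N_j\to\infty$ elements with $d(\nu_j,\Kk_b)\to0$. By compactness, a subsequence converges to some $\pi\in\Kk_b$. This $\pi$ is carried by continuous paths, so along the subsequence the marginals of $\nu_j$ at any fixed time converge to the corresponding marginal of $\pi$. They are uniform on $\{1/N_j,\ldots,1\}$, so $\pi$ is a permuton process. As $\Cc$ is closed in $\PP$, we get $\pi\in\Cc$, contradicting the choice of $b$.

Now choose $n$ with $n\theta^2/(8T)\geq b$. By the claim, for large $N$
\[
\Pp\left(\mu^N\in\Cc\right)\leq\Pp\left(I(\Lambda_n\mu^N)>b\right)+\Pp\left(d(\mu^N,\Lambda_n\mu^N)\geq\theta\right).
\]
By Corollary \ref{cor:polygon}, each term on the right is at most $\exp\{-N^\gamma(b-o(1))\}$.
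\end{proof}

\begin{thebibliography}{CRvW24}

\bibitem[Br\'e81]{Bremaud}
Pierre Br\'emaud, \emph{Point processes and queues: martingale dynamics}, Springer, 1981.

\bibitem[Bre89]{Brenier}
Yann Brenier, \emph{The least action principle and the related concept of generalized flows for incompressible perfect fluids}, J. Amer. Math. Soc. \textbf{2} (1989), 225--255.

\bibitem[CRvW24]{CRW}
Francesco Casini, Frank Redig, and Hidde van Wiechen, \emph{A large deviation principle for the multispecies stirring process}, arXiv:2410.20857 (2024).

\bibitem[Dud02]{Dudley}
Richard M. Dudley, \emph{Real analysis and probability}, Cambridge University Press, 2002.

\bibitem[DZ98]{DZ}
Amir Dembo and Ofer Zeitouni, \emph{Large deviations techniques and applications}, second ed., Springer, 1998.

\bibitem[FK06]{FK}
Jin Feng and Thomas G. Kurtz, \emph{Large deviations for stochastic processes}, American Mathematical Society, 2006.

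\bibitem[KOV89]{KOV}
Claude Kipnis, Stefano Olla, and S. R. S. Varadhan, \emph{Hydrodynamics and large deviation for simple exclusion processes}, Comm. Pure Appl. Math. \textbf{42} (1989), 115--137.

\bibitem[KV22]{KV}
Micha{\l} Kotowski and B\'alint Vir\'ag, \emph{Large deviations for the interchange process on the interval and incompressible flows}, Geom. Funct. Anal. \textbf{32} (2022), 1357--1427, arXiv:2110.12203.

\bibitem[MN08]{MN}
Christian Maes and Karel Neto\v{c}n\'y, \emph{Canonical structure of dynamical fluctuations in mesoscopic nonequilibrium steady states}, Europhys. Lett. \textbf{82} (2008), 30003.

\bibitem[MPR14]{MPR}
Alexander Mielke, Mark A. Peletier, and D. R. Michiel Renger, \emph{On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion}, Potential Anal. \textbf{41} (2014), 1293--1327.

\bibitem[RVV19]{RVV}
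Mustazee Rahman, B\'alint Vir\'ag, and M\'at\'e Vizer, \emph{Geometry of permutation limits}, Combinatorica \textbf{39} (2019), 933--960.

\bibitem[VV09]{VV}
Andreas Veeser and R\"udiger Verf\"urth, \emph{Explicit upper bounds for dual norms of residuals}, SIAM J. Numer. Anal. \textbf{47} (2009), 2387--2405.

\end{thebibliography}

\end{document}
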